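# A short proof of the Rühr–Shi quantitative multiple ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rühr and Shi proved that effective correlations of order $2\ell$ imply almost sure rates for $\ell$-fold ergodic averages. They deduced a quantitative ergodic theorem for commuting translations of a homogeneous space. We give short proofs of both results, with the same hypotheses and error terms. One Fourier identity replaces the dyadic decomposition, and the triangle inequality replaces the case analysis of pairs of commuting matrices. The new argument also extends to non-commuting translations.

## 1. Statements and background

We write $\mathbb N=\{1,2,\dots\}$, use $\mathbb E$ for integration over a probability space, and set $\infty^{-\delta}=0$. Observables are real-valued. Put
$$
\rho_{\varepsilon,\delta}(N)=\begin{cases}N^{-1/2}\log^{3/2+\varepsilon}N,&\delta>1,\\ N^{-\delta/2+\varepsilon},&0<\delta\le 1.\end{cases}
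$$
A sequence of integers $(r_n)$ is *non-clustered* if it takes each value a uniformly bounded number of times. Call a sequence $(x_n)$ in $[1,\infty]$ *$M$-sparse* if $\#\{n:x_n\le R\}\le MR$ for every $R\in\mathbb N$.

We prove the general theorem of [RS] and its two principal dynamical forms.

**Theorem A** ([RS, Theorem 2.2]). *Let $F_1,F_2,\dots\in L^2$ and $M,\delta>0$. Suppose that for all $m,n\in\mathbb N$,*
$$
|\mathbb E(F_mF_n)|\le M\sum_{\alpha}\left(b_\alpha(m,n)^{-\delta}+c_\alpha(m)^{-\delta}+c_\alpha(n)^{-\delta}\right),\tag{1}
$$
*where $\alpha$ ranges over a finite set. Suppose that each $c_\alpha$ is $M$-sparse and that, for each $\alpha$, either all rows or all columns of $b_\alpha$ are $M$-sparse. Then for every $\varepsilon>0$, almost surely*
$$
\frac1N\sum_{n\le N}F_n=o(\rho_{\varepsilon,\delta}(N)).
$$

In [RS], $F_n$ is a product of $\ell$ observables and $\alpha\in\{1,\dots,\ell\}^2$. This structure plays no role.

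Now let $\Gamma$ be a lattice in a connected Lie group $G$, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. Let $H\le G$ be connected and semisimple with finite centre. Assume a *strong spectral gap*: each noncompact simple factor of $H$ has a spectral gap on $L^2_0(X)$. An element $h\in H$ is *quasi-unipotent* if all eigenvalues of $\operatorname{Ad}h$ on $\mathfrak h=\operatorname{Lie}H$ have modulus one.

**Theorem B** ([RS, Theorem 1.1]). *Let $h_1,\dots,h_\ell\in H$ commute. Suppose that each $h_i$ and each $h_ih_j^{-1}$ $(i\ne j)$ generates an unbounded group. There is $\varepsilon_0>0$, depending only on $\ell$ and the action, such that for all $f_1,\dots,f_\ell\in C_c^\infty(X)$ and every non-clustered sequence of integers $(r_n)$, almost surely*
$$
\frac1N\sum_{n\le N}\prod_{i=1}^\ell f_i(h_i^{r_n}x)=\prod_{i=1}^\ell\mu(f_i)+o(N^{-\varepsilon_0}).\tag{2}
$$
*If none of the $h_i$ and $h_ih_j^{-1}$ $(i\ne j)$ is quasi-unipotent, the error is $o(N^{-1/2}\log^{3/2+\varepsilon}N)$ for every $\varepsilon>0$.*

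**Theorem C** ([RS, Theorem 1.3]). *Let $h$ be a measure-preserving map of a probability space, and let $\mathcal F$ be a vector space of measurable functions containing the constants. Let $\delta>0$. Suppose that for all $\varphi_1,\dots,\varphi_{2\ell}\in\mathcal F$, uniformly in $n_1,\dots,n_{2\ell}\in\mathbb N$,*
$$
\Big|\mathbb E\prod_a\varphi_a\circ h^{n_a}-\prod_a\mathbb E\varphi_a\Big|\ll\Big(1+\min_{a\ne b}|n_a-n_b|\Big)^{-\delta}.\tag{3}
$$
*Then for distinct $t_1,\dots,t_\ell\in\mathbb N$, all $f_i\in\mathcal F$, every non-clustered sequence of positive integers $(r_n)$ and every $\varepsilon>0$, almost surely*
$$
\frac1N\sum_{n\le N}\prod_{i=1}^\ell f_i(h^{t_ir_n}x)=\prod_{i=1}^\ell\mathbb Ef_i+o(\rho_{\varepsilon,\delta}(N)).
$$

Rühr and Shi use (3) interchangeably with its restriction to distinct times. The two are equivalent for $\mathcal F\subset L^{2\ell}$, by Hölder's inequality.

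### The previous proof

The simplest proof of these theorems that I know of is that of [RS], which develops [Sh, Appendix A]. A 2026 preprint [O] announces almost sure convergence along $n,2n,\dots,\ell n$ for every invertible mixing transformation. That statement has no rate and does not cover arbitrary sequences $(r_n)$, so it does not imply the theorems above.

The proof in [RS] has three parts.

1. Theorem A is obtained from variance bounds on all intervals $(m,n]$, put into the form $C(n^\sigma-m^\sigma)$, and a decomposition of partial sums into dyadic blocks. This is the method of Rademacher–Menshov, Gál–Koksma [GK] and Schmidt [Sp, Chapter I, Lemma 10].
2. Theorems B and C are reduced to mean-zero observables.
3. For Theorem B, the multiple mixing theorem of [BEG] is combined with lower bounds for $\|\operatorname{Ad}(h_i^mh_j^{-n})\|$. For two quasi-unipotent elements, these use commuting Jordan decompositions and Engel's theorem. Two further cases use simultaneous eigenvectors and a matching of expanding with contracting eigenvalues.

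### What is new

The main simplification is that **part 3 needs no analysis of pairs**. If two powers of $h_j$ are close to the same element, they are close to each other. So it is enough to know the growth of the powers of one matrix, and one computation gives both error terms of Theorem B.

For part 1, hypothesis (1) bounds absolute values, so it is unaffected by twisting $F_n$ by $e^{2\pi in\theta}$. Completing the sum then controls all partial sums at once, with no blocks or subintervals. Completion is the classical Pólya–Vinogradov device, and a trigonometric proof of the Rademacher–Menshov theorem goes back to Salem [Sa]. I claim only its use here. Part 2 is replaced by centring the whole product.

The complete proofs are in §§2–3 and use no result of [RS]. Theorems A and C are proved from scratch. Theorem B uses the same multiple mixing estimate as [RS].

Two supplements follow. Section 4 removes the commutativity assumption, which appears to be new. The appendix derives the multiple mixing estimate from the classical decay of matrix coefficients, so that it need not be taken as a black box.

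## 2. Proof of Theorem A

Fix $\varepsilon>0$. Put
$$
S_n=\sum_{k\le n}F_k,\qquad V_N=\sum_{m,n\le N}|\mathbb E(F_mF_n)|.
$$

**Summing the correlations.** As in [RS], arrange the first $N$ terms of an $M$-sparse sequence as $y_1\le\dots\le y_N$. Whenever $y_k$ is finite, $k\le M\lceil y_k\rceil\le 2My_k$. Hence $\sum_k y_k^{-\delta}\le(2M)^\delta\sum_{k\le N}k^{-\delta}$. Summing each term of (1) along its rows or its columns gives
$$
V_N\ll N\sum_{k\le N}k^{-\delta}\ll N^\sigma,\qquad
\sigma=\begin{cases}1,&\delta>1,\\2-\delta+\varepsilon,&\delta\le1.\end{cases}
$$

**Completing the sum.** Write $e(t)=e^{2\pi it}$ and $Q_N(\theta)=\sum_{k\le N}F_k\,e(k\theta)$. Expanding the square gives $\mathbb E|Q_N(\theta)|^2\le V_N$ for every $\theta$. For $n\le N$,
$$
S_n=\int_{-1/2}^{1/2}Q_N(\theta)\sum_{k\le n}e(-k\theta)\,d\theta .
$$
The geometric sum has modulus at most $w_N(\theta)=\min(N,1/(2|\theta|))$. This bound does not depend on $n$, and its integral is $1+\log N$. Thus $S_N^*:=\max_{n\le N}|S_n|\le\int|Q_N|\,w_N\,d\theta$, and Minkowski's inequality gives
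$$
\|S_N^*\|_2\le(1+\log N)\,V_N^{1/2}.
$$

**Conclusion.** It follows that
$$
\mathbb E\sum_{j\ge1}\frac{(S^*_{2^j})^2}{2^{j\sigma}j^{3+2\varepsilon}}\ll\sum_{j\ge1}j^{-1-2\varepsilon}<\infty .
$$
So the terms of the series on the left tend to zero almost surely. For $2^{j-1}<N\le2^j$ we have $|S_N|\le S^*_{2^j}$. Therefore, almost surely,
$$
S_N=o\big(N^{\sigma/2}\log^{3/2+\varepsilon}N\big)=o\big(N\rho_{\varepsilon,\delta}(N)\big).\qquad\blacksquare
$$

## 3. Proofs of Theorems B and C

In both theorems, let $P_n$ be the $n$th product being averaged and let $L=\prod_i\mathbb Ef_i$. We apply Theorem A to $F_n=P_n-L$, using the identity
$$
\mathbb E(F_mF_n)=\big(\mathbb E(P_mP_n)-L^2\big)-L(\mathbb EP_m-L)-L(\mathbb EP_n-L).\tag{4}
$$
Since $(r_n)$ is non-clustered, an interval of length $O(R)$, with $R\ge1$, contains $r_n$ for only $O(R)$ indices $n$. In particular, the sequence
$$
c(n)=1+|r_n|
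$$
is $O(1)$-sparse.

### Proof of Theorem B

Give $\mathfrak h$ the inner product defined by the Killing form and a Cartan involution. Let $\|g\|$ be the operator norm of $\operatorname{Ad}g$. It is submultiplicative. By the Cartan decomposition, $\|g^{-1}\|=\|g\|\ge1$, and the sets $\{\|g\|\le R\}$ are compact because the centre is finite.

We use multiple mixing in the following form ([BEG, Theorem 1.1 and Lemma 2.1(iii)], reproved in the appendix). There is $\eta\in(0,1]$, depending only on $\ell$ and the action, such that for $k\le2\ell$ and $\varphi_1,\dots,\varphi_k\in C_c^\infty(X)$, uniformly in $g_1,\dots,g_k\in H$,
$$
\Big|\mathbb E\prod_{a=1}^k\varphi_a\circ g_a-\prod_{a=1}^k\mathbb E\varphi_a\Big|\ll\sum_{a<b}\|g_ag_b^{-1}\|^{-\eta}.\tag{5}
$$

**Growth of one element.** Let $h$ generate an unbounded group. If $\operatorname{Ad}h$ has an eigenvalue off the unit circle, then $\|h^r\|=\|h^{-r}\|\ge\lambda^{|r|}$ for some $\lambda>1$. Otherwise $\operatorname{Ad}h$ has a Jordan block of size at least two, whose $r$th power has an entry of modulus $|r|$. Applying this to $h_j$ and $h_ih_j^{-1}$ gives
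$$
\|h_j^r\|\gg(1+|r|)^p,\qquad \|h_i^rh_j^{-r}\|\gg(1+|r|)^p\qquad(r\in\mathbb Z,\ i\ne j).\tag{6}
$$
This holds with $p=1$ in general, and with every fixed $p>0$ if none of these elements is quasi-unipotent.

**Correlations.** For $1\le i,j\le\ell$, set
$$
b_{ij}(m,n)=\|h_i^{r_m}h_j^{-r_n}\|^{2/p},\qquad\delta=\eta p/2.
$$
Insert (5), with $k=2\ell$ and $k=\ell$, into (4). A pair consisting of a factor of $P_m$ and a factor of $P_n$ contributes $b_{ij}(m,n)^{-\delta}$. By (6), a pair of factors of $P_n$ contributes $O(c(n)^{-2\delta})$, and likewise for $P_m$. Hence
$$
|\mathbb E(F_mF_n)|\ll\sum_{i,j}b_{ij}(m,n)^{-\delta}+c(m)^{-\delta}+c(n)^{-\delta}.\tag{7}
$$

**The triangle inequality.** Fix $i,j,m$ and put $g=h_i^{r_m}$. If $b_{ij}(m,n)\le R$ and $b_{ij}(m,n')\le R$, then
$$
|r_n-r_{n'}|^p\ll\big\|h_j^{r_n-r_{n'}}\big\|=\big\|(gh_j^{-r_n})^{-1}(gh_j^{-r_{n'}})\big\|\le R^{p/2}R^{p/2}=R^p .
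$$
So all such $r_n$ lie in one interval of length $O(R)$. The rows of $b_{ij}$ are therefore $O(1)$-sparse, uniformly in $m$.

Theorem A now gives the error $o(\rho_{\varepsilon,\eta p/2}(N))$. Taking $p=1$ and $\varepsilon=\eta/20$ proves (2) with $\varepsilon_0=\eta/5$. Taking $p>2/\eta$ proves the second assertion. $\blacksquare$

### Proof of Theorem C

Put $b_{ij}(m,n)=1+|t_ir_m-t_jr_n|$. The condition $b_{ij}(m,n)\le R$ confines $r_n$ to an interval of length at most $2R$, so the rows are uniformly sparse.

By (3), $P_n\in L^2$. Taking $\ell$ of the functions in (3) to be the constant $1$, placed at widely separated remote times, gives $|\mathbb EP_n-L|\ll c(n)^{-\delta}$. Here we use $|t_ir_n-t_jr_n|\ge|r_n|$ for $i\ne j$. Applying (3) also to $P_mP_n$ and using (4), we obtain (7). Theorem A finishes the proof. $\blacksquare$

If $h$ is invertible and (3) holds for all integer times, the same proof allows distinct nonzero integers $t_i$. This is [RS, Remark 1.5].

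## 4. Supplement: non-commuting translations

The triangle inequality step made no assumption on $g$. This leads to an exact criterion for arbitrary elements of $H$.

**Theorem D.** *Let $H$ and $X$ be as in Theorem B, with $X$ not a point. Let $h_1,\dots,h_\ell\in H$ be arbitrary, and put $h_0=1$. The following are equivalent.*

1. *For all $0\le i<j\le\ell$, the sequence $(h_i^rh_j^{-r})_{r\in\mathbb N}$ is unbounded.*
2. *For all $f_i\in C_c^\infty(X)$ and every non-clustered sequence of positive integers, the averages in (2) converge almost surely to $\prod_i\mu(f_i)$.*

*When these hold, the error is $o(N^{-\varepsilon_0})$. If no sequence in the first condition has polynomially bounded norm, the error is $o(N^{-1/2}\log^{3/2+\varepsilon}N)$ for every $\varepsilon>0$.*

*Proof.* Assume the first condition. Commutativity entered the proof of Theorem B only through (6). Since now $r_n>0$, and since $\|g^{-1}\|=\|g\|$, it suffices to show that $\|h_i^rh_j^{-r}\|\gg r^p$ for $r\in\mathbb N$ and $0\le i<j\le\ell$.

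Consider the invertible linear map $\Lambda U=\operatorname{Ad}(h_i)\,U\operatorname{Ad}(h_j)^{-1}$ on $\operatorname{End}(\mathfrak h)$. Restrict it to the span $V$ of the vectors $\Lambda^k\mathrm{Id}$, $k\ge0$. Finitely many of them form a basis, and $\Lambda^r(\Lambda^k\mathrm{Id})=\Lambda^k(\Lambda^r\mathrm{Id})$. Together with the Jordan form, this gives
$$
\|h_i^rh_j^{-r}\|=\|\Lambda^r\mathrm{Id}\|\asymp\|\Lambda^r|_V\|\asymp r^a\lambda^r
$$
for some integer $a\ge0$ and some $\lambda>0$. If this sequence is unbounded, we may take $p=1$. If it is not polynomially bounded, then $\lambda>1$ and every $p$ works.

Conversely, suppose that $(h_i^rh_j^{-r})_{r\in\mathbb N}$ is bounded. Choose $r_1<r_2<\cdots$ with $h_i^{r_n}h_j^{-r_n}\to g$. Choose nonzero, nonnegative $f_0,\dots,f_\ell\in C_c^\infty(X)$ with $\operatorname{supp}f_i\cap g\operatorname{supp}f_j=\varnothing$. For large $n$, the product $f_i(h_i^{r_n}x)f_j(h_j^{r_n}x)$ vanishes identically. The averages therefore tend to zero everywhere if $i\ge1$, and on $\{f_0>0\}$ if $i=0$. But $\mu(f_1)\cdots\mu(f_\ell)>0$. $\blacksquare$

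## Appendix. Multiple mixing from two-fold mixing

This is the argument of Björklund, Einsiedler and Gorodnik [BEG], written without couplings. See also the survey [G]. No novelty is claimed for it.

Let $\mathcal S(\varphi)$ be the largest supremum norm of the derivatives of $\varphi$ of orders $0,\dots,d$ along a fixed basis of $\mathfrak h$. The input is the classical decay of matrix coefficients under a strong spectral gap ([KS]; see [BEG, §1.1]). It says that for some $d\ge1$ and $\beta>0$, and all $g\in H$ and $\varphi,\psi\in C_c^\infty(X)$,
$$
|\mathbb E(\varphi\cdot\psi\circ g)-\mathbb E\varphi\,\mathbb E\psi|\ll\|g\|^{-\beta}\mathcal S(\varphi)\mathcal S(\psi).\tag{8}
$$

The product rule, chain rule and mean value theorem give
$$
\mathcal S(\varphi\psi)\ll\mathcal S(\varphi)\mathcal S(\psi),\qquad
\mathcal S(\varphi\circ g)\ll\|g\|^d\mathcal S(\varphi),\qquad
\|\varphi\circ\exp Z-\varphi\|_\infty\ll|Z|\,\mathcal S(\varphi).
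$$
Put $D=\dim H$. For ad-nilpotent $Z$ the exponential and logarithm series terminate, so
$$
(1+|Z|)^{1/D}\ll\|\exp Z\|\ll(1+|Z|)^D.
$$
If $\|g\|>1$, the Cartan decomposition shows that $\operatorname{Ad}g$ attains its norm at a conjugate of a root vector, which is ad-nilpotent.

**Claim.** *For each $k\ge2$ there is $\beta_k>0$ such that the left side of (5) is $O\big(q^{-\beta_k}\prod_a\mathcal S(\varphi_a)\big)$, where $q=\min_{a\ne b}\|g_ag_b^{-1}\|$.*

For one factor the error is zero, so the claim implies (5).

*Proof.* The case $k=2$ is (8). Let $k\ge3$, and assume (8) and the claim for fewer factors with a common exponent $\beta\le1/2$. We may assume $\mathcal S(\varphi_a)=1$ and $q>1$. Put
$$
B=k(2k+1)dD,\qquad T=q^{\beta/(2B)},
$$
so that $1<T^{2k}\le q$.

*Splitting the factors.* Choose an ad-nilpotent unit vector $W$ with $|\operatorname{Ad}(g_1g_2^{-1})W|\ge q$. List the numbers $|\operatorname{Ad}(g_ag_2^{-1})W|$ as $w_1\ge\dots\ge w_k$. Since $w_1/w_k\ge T^{2k}$, there is a first $s<k$ with $w_{s+1}\le T^{-2}w_s$. Put $Z=w_s^{-1}\operatorname{Ad}(g_2^{-1})W$ and $Z_a=\operatorname{Ad}(g_a)Z$. The indices split into nonempty sets $I$ and $J$ with
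$$
1\le|Z_a|\le T^{2k}\quad(a\in I),\qquad |Z_a|\le T^{-2}\quad(a\in J).
$$
Let $\Phi$ and $\Psi$ be the products of $\varphi_a\circ g_a$ over $I$ and $J$ respectively. By induction, it suffices to bound $\mathbb E(\Phi\Psi)-\mathbb E\Phi\,\mathbb E\Psi$ by a fixed negative power of $q$.

*Averaging.* Let $u_t=\exp(tZ)$. Since $g_au_t=\exp(tZ_a)g_a$, we have $\|\Psi\circ u_t-\Psi\|_\infty\ll1/T$ for $0\le t\le T$. Invariance of $\mu$ gives
$$
\mathbb E(\Phi\Psi)-\mathbb E\Phi\,\mathbb E\Psi=\mathbb E\Big(\Psi\cdot\frac1T\int_0^T(\Phi\circ u_t-\mathbb E\Phi)\,dt\Big)+O(1/T).
$$
Put $C(t)=\mathbb E(\Phi\cdot\Phi\circ u_t)-(\mathbb E\Phi)^2$. By Cauchy–Schwarz,
$$
|\mathbb E(\Phi\Psi)-\mathbb E\Phi\,\mathbb E\Psi|\ll\frac1T+\Big(\frac1T\int_0^T|C(t)|\,dt\Big)^{1/2}.\tag{9}
$$

*Induction.* We have $\Phi\cdot\Phi\circ u_t=\prod_{a\in I}\psi_a\circ g_a$, where $\psi_a=\varphi_a\cdot(\varphi_a\circ\exp(tZ_a))$. This product has fewer than $k$ factors, and $\prod_{a\in I}\mathcal S(\psi_a)\ll T^B$ for $0\le t\le T$. By (8),
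$$
\mathbb E\psi_a=(\mathbb E\varphi_a)^2+O\big((1+t)^{-\beta/D}\big).
$$
Applying the induction hypothesis to this product and to $\Phi$ gives
$$
|C(t)|\ll T^Bq^{-\beta}+(1+t)^{-\beta/D}.
$$
Hence (9) is $O\big(T^{-1}+q^{-\beta/4}+T^{-\beta/(2D)}\big)$, as required. $\blacksquare$
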